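\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Pathwise uniqueness under optimal controllability conditions]{Pathwise uniqueness for stochastic evolution equations with H\"older drift under optimal controllability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong existence and pathwise uniqueness for stochastic equations in Hilbert spaces with additive noise, a bounded $\theta$-H\"older drift and an arbitrary strongly continuous semigroup. We require the cost of null controllability in time $t$ to be $O(t^{-\sigma})$, and $O(t^{-\kappa})$ in the directions of the drift, with $\sigma(1-\theta)\le\frac12$ and $\kappa<1+\frac\theta2$. Counterexamples show that neither threshold can be raised. For drifts acting in all directions we find the exact range, which is $\sigma\le\min\{\frac1{2-2\theta},1+\frac\theta2\}$.
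\end{abstract}

\keywords{pathwise uniqueness; regularization by noise; null controllability; coupling; critical H\"older exponent}

\maketitle

\section{Introduction}
This paper is concerned with pathwise uniqueness for the equation
\begin{equation}\label{eq}
dX_t=AX_t\,dt+B(X_t)\,dt+G\,dW_t,\quad t\in[0,T],\qquad X_0=x\in H,
\end{equation}
in a Hilbert space $H$. The operator $A$ generates a strongly continuous semigroup, $W$ is a cylindrical Wiener process on a Hilbert space $U$, and $G:U\to H$ is bounded. The drift has the form $B=\tG F$, where $F$ is bounded and $\theta$-H\"older continuous, $\theta\in(0,1)$, and the bounded operator $\tG$ selects the directions in which $B$ acts.

That noise can restore uniqueness has been known in finite dimension since the work of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. Da Prato and Flandoli \cite{DF} brought their method to parabolic equations with H\"older drift. Later work treated measurable drifts \cite{DFPR}, degenerate systems \cite{WZ}, and wave and beam equations whose drift takes values in the range of $G$ \cite{MP,AMP}.

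Addona and Bignamini \cite{AB} gave an abstract criterion in terms of the operator $\Gamma_t$, where $|\Gamma_th|$ is the least $L^2$ norm of a control steering $y'=Ay+Gu$ from $h$ to $0$ in time $t$. Their main result, \cite[Theorem 3.14]{AB}, yields pathwise uniqueness if
\begin{equation}\label{ABcond}
\int_0^1\|\Gamma_t\|^{1-\theta}\|\Gamma_t\tG\|\,dt<\infty
\end{equation}
and three structural conditions hold. The semigroup has to be analytic, $A$ has to split into orthogonal finite-dimensional blocks, and either the noise is of trace class or the H\"older norms of the components of $B$ along eigenvectors satisfy a summability condition. In \cite{AB2} analyticity is traded for a smoothing factor in the drift.

More is known when $A$ is self-adjoint and $G$ is a power of $-A$. There the summability condition was removed by Addona, Bignamini, Orrieri and Scarpa \cite{ABOS} and by Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. Lu, Yang and Li \cite{LYL} found the sharp H\"older exponent for white noise and the unbounded drift $(-A)^\gamma F$. These results rely on the spectral structure of $A$.

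We return to the abstract problem. Assuming $\|\Gamma_t\|\le Ct^{-\sigma}$ and $\|\Gamma_t\tG\|\le Ct^{-\kappa}$, we prove strong existence and pathwise uniqueness when
\begin{equation}\label{range}
\sigma(1-\theta)\le\tfrac12\qquad\text{and}\qquad\kappa<1+\tfrac\theta2
\end{equation}
(Theorem \ref{main}). The differences from \cite{AB} are the following.
\begin{itemize}
\item All three structural conditions are removed: \eqref{ABcond} suffices for every strongly continuous semigroup (Corollary \ref{corAB}). Existence needs no compactness.
\item The range is larger. For power laws \eqref{ABcond} reads $\sigma(1-\theta)+\kappa<1$, and $\kappa\ge\frac12$ always. In \eqref{range} the two exponents decouple, and $\|\Gamma_t\tG\|$ need not be integrable.
\item The critical case $\sigma(1-\theta)=\frac12$ is included, with no smallness condition.
\item Both thresholds are optimal in this class of equations (Theorem \ref{sharp}). For $\tG=I$ we also reach the endpoint of the second one, which gives a complete answer (Corollary \ref{iff}).
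\end{itemize}

We use no Kolmogorov equation. We show instead that the mean square Lipschitz constant of the flow depends at most mildly on the Lipschitz constant of the drift. Several ingredients come from earlier work. Our first coupling combines the generalized couplings of \cite{KS} with a dyadic choice of control horizons, as in \cite{LTT}. The second is of Mineka type, see \cite{Li}. Time integrals are estimated by a form of L\^e's stochastic sewing \cite{Le}, which was applied to \eqref{eq} in \cite{ABGS}. In the critical case we use the dyadic martingale of a Zygmund function, see \cite{Ma}. The random multiscale drift in our first counterexample is in the spirit of Hess-Childs and Rowan \cite{HR}.

Notation is collected in Section \ref{sec:not} and the results are stated in Section \ref{sec:main}. Section \ref{sec:proofs} contains the proofs and the counterexamples. Section \ref{sec:appl} treats damped equations, equations of heat type and degenerate systems. Two auxiliary lemmas are proved in Appendix \ref{app}.

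\section{Notation}\label{sec:not}
All Hilbert spaces are real and separable. We write $\cL$ and $\cL_2$ for bounded and Hilbert--Schmidt operators. The space $C_b^\theta(H;E)$ of bounded $\theta$-H\"older maps has the norm $\|F\|_\infty+[F]_\theta$. Conditional expectation given $\mathcal F_u$ is denoted by $\E_u$. For a random variable with values in the space $V$ introduced below, $\|\xi\|_p=(\E|\xi|_V^p)^{1/p}$. We put
\[
W_A(t)=\int_0^te^{(t-s)A}G\,dW_s,\qquad Q_t=\int_0^te^{sA}GG^*e^{sA^*}ds,\qquad\Gamma_t=Q_t^{-1/2}e^{tA},
\]
where $Q_t^{-1/2}$ is the pseudo-inverse.

A control $u\in L^2(0,t;U)$ \emph{steers $h$ to $0$ in time $t$} if the mild solution of $y'=Ay+Gu$, $y(0)=h$, vanishes at $t$. Such a control exists if and only if $e^{tA}h\in Q_t^{1/2}(H)$. The one of least norm depends linearly on $h$ and has norm $|\Gamma_th|_H$, see \cite[Appendix B]{DZ}. We call this number the \emph{cost} of $h$. It is nonincreasing in $t$.

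\section{Assumptions and main results}\label{sec:main}

\begin{defn}
Let $W$ be a cylindrical Wiener process on a filtered probability space. A \emph{solution} of \eqref{eq} is a progressively measurable process $X$ such that, for every $t\in[0,T]$,
\[
X_t=e^{tA}x+\int_0^te^{(t-s)A}B(X_s)\,ds+W_A(t)\qquad\text{a.s.}
\]
\emph{Strong existence} means that for every $W$ there is a solution adapted to the augmented filtration of $W$. \emph{Pathwise uniqueness} means that any two solutions with the same $x$, filtration and $W$ are modifications of each other.
\end{defn}

If $W_A$ has a continuous version, as in \cite{AB}, then so does every solution, and uniqueness holds up to indistinguishability.

\begin{hyp}\label{H1}
Let $V$ and $E$ be Hilbert spaces, with $V$ continuously embedded in $H$.
\begin{enumerate}[\rm(i)]
\item $A$ generates a strongly continuous semigroup on $H$, which restricts to a strongly continuous semigroup on $V$.
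\item $G\in\cL(U;H)$ and $\int_0^1\|e^{tA}G\|^2_{\cL_2(U;H)}dt<\infty$.
\item $B=\tG F$ with $\tG\in\cL(E;V)$, $F\in C_b^\theta(H;E)$ and $\theta\in(0,1)$.
\item $e^{tA}(V)\subseteq Q_t^{1/2}(H)$ for $t>0$, and there are $C$ and $\frac12\le\kappa\le\sigma$ such that
\[
\|\Gamma_t\|_{\cL(V;H)}\le Ct^{-\sigma},\qquad\|\Gamma_t\tG\|_{\cL(E;H)}\le Ct^{-\kappa},\qquad t\in(0,1].
\]
\end{enumerate}
\end{hyp}

\begin{hyp}\label{H2}
We have $\sigma(1-\theta)\le\frac12$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\kappa<1+\frac\theta2$.
\item $\sigma=1+\frac\theta2$.
\item For $t\in(0,1]$, every $h\in V$ is steered to $0$ in time $t$ by a control which is linear in $h$, has norm at most $Ct^{-\sigma}|h|_V$, and keeps $|y|_H\le C|h|_V$.
\end{enumerate}
\end{hyp}

\begin{rmk}
The setting of \cite{AB} is $V=H$. A smaller $V$ allows equations which are not null controllable on the whole state space. The choice $V=E=H$, $\tG=I$, $\kappa=\sigma$ allows every drift in $C_b^\theta(H;H)$.
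\end{rmk}

Our main tool is an a priori estimate. If $F$ is Lipschitz, \eqref{eq} has a unique solution $X^x$, defined for all $t\ge0$. For $L\ge1$ we put
\begin{equation}\label{gl}
g(r)=\min\{L,r^{-\sigma(1-\theta)}\},\qquad\ell=\int_0^1g(r)\,r^{-1/2}dr.
\end{equation}
Under Hypotheses \ref{H2} we have $2\le\ell\le2+2\log L$. If $\sigma(1-\theta)<\frac12$, then $\ell$ is bounded in $L$.

\begin{thm}\label{flow}
Let Hypotheses \ref{H1} and \ref{H2} hold, and let $F$ be $L$-Lipschitz. Then
\[
\|X_t^{x+h}-X_t^x\|_2\le Ce^{C\ell t}|h|_V,\qquad t\ge0,\ x\in H,\ h\in V.
\]
The constant $C$ is independent of $L$, and depends on $F$ only through an upper bound for $\|F\|_{C_b^\theta}$.
\end{thm}

From it we derive the main result.

\begin{thm}\label{main}
Under Hypotheses \ref{H1} and \ref{H2}, strong existence and pathwise uniqueness hold for \eqref{eq}, for all $T>0$ and $x\in H$. If $\sigma(1-\theta)<\frac12$, then moreover $\sup_{t\le T}\|X^{x+h}_t-X^x_t\|_2\le C_T|h|_V$ for $h\in V$.
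\end{thm}

\begin{cor}\label{corAB}
Let Hypotheses \ref{H1}{\rm(i)--(iii)} hold with $V=H$. If $e^{tA}(H)\subseteq Q_t^{1/2}(H)$ for $t>0$ and \eqref{ABcond} holds, then strong existence and pathwise uniqueness hold for \eqref{eq}.
\end{cor}

The thresholds cannot be improved.

\begin{thm}\label{sharp}
Let $\theta\in(0,1)$ and $\frac12\le\kappa\le\sigma$. Suppose that
\[
{\rm(I)}\quad\sigma(1-\theta)>\tfrac12\qquad\text{or}\qquad{\rm(II)}\quad\kappa>1+\tfrac\theta2.
\]
Then there are coefficients satisfying Hypotheses \ref{H1} with $V=H$, and $x\in H$, for which pathwise uniqueness fails on $[0,1]$. In case {\rm(I)} one can take $\tG=G$. In case {\rm(II)} one can take $A$ self-adjoint, and uniqueness in law fails too.
\end{thm}

Taking $\kappa=\sigma$ in Theorems \ref{main} and \ref{sharp}, we obtain the following.

\begin{cor}\label{iff}
For $\theta\in(0,1)$ and $\sigma\ge\frac12$ the following are equivalent.
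\begin{enumerate}[\rm(1)]
\item Whenever $A$ generates a strongly continuous semigroup, $G$ satisfies Hypotheses \ref{H1}{\rm(ii)} and $\|\Gamma_t\|_{\cL(H)}\le Ct^{-\sigma}$ on $(0,1]$, pathwise uniqueness holds for every $B\in C_b^\theta(H;H)$ and $x\in H$.
\item $\theta\ge\max\{1-\frac1{2\sigma},\,2\sigma-2\}$.
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{enumerate}[\rm(i)]
\item For every $(\sigma,\kappa)$ the critical H\"older exponent is thus $\max\{1-\frac1{2\sigma},2\kappa-2\}$. The only case we leave undecided is $\kappa=1+\frac\theta2<\sigma\le\frac1{2-2\theta}$. Optimality refers to the whole class of equations with given $\sigma$ and $\kappa$, and a particular equation may admit rougher drifts.
\item The number $1-\frac1{2\sigma}$ is the threshold of \cite{CG} for fractional noise with Hurst index $\sigma$ in finite dimension. The number $2\kappa-2$ formally agrees with the threshold of \cite{LYL}. There $\tG$ is unbounded, and uniqueness can fail at the endpoint.
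\end{enumerate}
\end{rmk}

\section{Proofs of the main results}\label{sec:proofs}
In Subsections \ref{ss:tv}--\ref{ss:flow} the assumptions of Theorem \ref{flow} are in force, and $P_t\phi(x)=\E\phi(X_t^x)$. Constants $C,c>0$ are as in that theorem, so they never depend on $L$. We fix a bound $M\ge1$ for the norms of $e^{tA}$, $t\le1$, on $H$ and on $V$.

\subsection{Continuity in total variation}\label{ss:tv}
Controllability enters the proof only through the next result.

\begin{prop}\label{tv}
There is $\delta\in(0,\frac12]$, independent of $F$, such that
\begin{equation}\label{eq:tv}
|P_t\phi(x+h)-P_t\phi(x)|\le C\|\phi\|_\infty\big(t+t^{-\sigma}|h|_V\big)^\delta
\end{equation}
for $t\in(0,1]$, $x\in H$, $h\in V$ and every bounded Borel $\phi$ with values in $\R$ or $V$.
\end{prop}

By duality it is enough to treat real $\phi$. We may also assume $|h|_V\le t^\sigma$.

\begin{proof}[Proof in cases {\rm(a)} and {\rm(c)}]
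In case (a) let $u_rk$ be the least control steering $k\in V$ to $0$ in time $r$, and put $\nu=\frac12$. In case (c) let $u_rk$ be the given control, replace $\kappa$ by $\sigma$, and put $\nu=\sigma$. Let $y_r(s)k$ be the controlled trajectory. We extend both by zero outside $[0,r]$. Since $|y_r(s)k|_H\le C(|k|_H+r^{1/2}\|u_rk\|_{L^2})$, in both cases
\begin{equation}\label{ctrl}
\|u_rk\|_{L^2}+r^{-\nu}\sup_s|y_r(s)k|_H\le
\begin{cases}Cr^{-\sigma}|k|_V,&k\in V,\\ Cr^{-\kappa}|v|_E,&k=\tG v,\end{cases}
\end{equation}
and $\delta_0:=1+\nu\theta-\kappa>0$.

Put $r_n=2^{-n-1}t$ and $I_n=[t-2r_n,t-r_n)$ for $n\ge0$, and $r(w)=r_{n+1}$ for $w\in I_n$. With $X=X^x$, consider on $[0,t)$ the equation
\[
Z_s=y_{r_0}(s)h+\int_0^sy_{r(w)}(s-w)\tG f_w\,dw,\qquad f_w=F(X_w+Z_w)-F(X_w).
\]
On compact subintervals the kernel is bounded, so Picard iteration gives a continuous adapted solution.

Let $z_n=\sup_{I_n}|Z|_H$ and $z_{-1}=0$. For $s\in I_n$ only $w\in I_{n-1}\cup I_n$ contribute to the integral, and the first term vanishes unless $n=0$. By \eqref{ctrl},
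\[
z_n\le Cr_0^\nu\mathbf 1_{\{n=0\}}+Cr_n^{1+\nu-\kappa}\max\{z_{n-1},z_n\}^\theta.
\]
As $\delta_0>0$, the finite numbers $p_n=\max_{j\le n}z_jr_j^{-\nu}$ satisfy $p_n\le C+Cp_n^\theta$. Hence $z_n\le Cr_n^\nu$, and $|f|_E\le Cr_n^{\nu\theta}$ on $I_n$. Therefore the adapted control
\[
u=u_{r_0}h+\int_0^t\big(u_{r(w)}\tG f_w\big)(\cdot-w)\,dw
\]
is well defined as a Bochner integral in $L^2(0,t;U)$, and it obeys the deterministic bound
\[
\|u\|_{L^2}\le Ct^{-\sigma}|h|_V+C\sum_nr_n^{\delta_0}\le R:=C(t^{-\sigma}|h|_V+t^{\delta_0}).
\]
By Fubini's theorem, $Z_s=e^{sA}h+\int_0^se^{(s-w)A}(\tG f_w+Gu(w))\,dw$. This formula extends $Z$ continuously to $s=t$, and $Z_t=0$ because $z_n\to0$.

Thus $X+Z$ solves \eqref{eq} with initial datum $x+h$ and noise $W+\int_0^\cdot u$. By Girsanov's theorem this noise is a Wiener process under a probability $\widetilde\PP$, and the relative entropy of $\PP$ with respect to $\widetilde\PP$ is at most $R^2/2$. Since $F$ is Lipschitz, $P_t\phi(x+h)=\widetilde\E\phi(X_t)$. Pinsker's inequality bounds the left-hand side of \eqref{eq:tv} by $R\|\phi\|_\infty$. We take $\delta=\min\{\delta_0,\frac12\}$.
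\end{proof}

When $\delta_0=0$ the costs above are not summable. We then shift the noise rarely but by a large amount, because the error due to the drift is sublinear in the size of the shift.

\begin{proof}[Proof in case {\rm(b)}]
\textbf{Step 1.} We claim that there are $c_0,C_0>0$ with the following property. If $0<|h|_V\le c_0$ and $s=C_0|h|_V^{1/\sigma}$, there are solutions $X$ and $Y$, starting from $x$ and $x+h$ and driven by Wiener processes $W$ and $W'$, such that
\begin{equation}\label{contr}
\E|Y_s-X_s|_V^{1/2}\le\tfrac14|h|_V^{1/2}.
\end{equation}

Fix integers $m,n\ge1$ and $R\ge1$. Define $r$ by $|h|_V=Rr^\sigma$ and put $s=nr$, which is at most $1$ for small $h$. For $0\le j<n$ let $v_j$ be the least control steering $e^{jrA}h$ to $0$ during $[jr,(j+1)r]$. Its norm $p_j$ is at most $C_1R$. The variables $\xi_j=p_j^{-1}\int\langle v_j,dW\rangle$ are independent standard normals. If $p_j=0$, we let $\xi_j$ be an auxiliary one.

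Let $\mathsf n$ be the standard normal density and $q=\frac12\int\min\{\mathsf n(z),\mathsf n(z+C_1R)\}dz$. Let $\mu_j$ be the multiple of $\min\{\mathsf n(z),\mathsf n(z+p_j)\}dz$ of mass $q$. The factor is at most $\frac12$. So the images of $\mu_j$ under $z\mapsto(z,z+p_j)$ and $z\mapsto(z+p_j,z)$ can be completed, by mass on the diagonal, to a coupling of two standard normals. This gives $\eps_j\in\{0,\pm1\}$ with $\PP(\eps_j=1)=\PP(\eps_j=-1)=q$, such that $\xi_j+\eps_jp_j$ is standard normal. We build each $\eps_j$ from $\xi_j$ and fresh independent randomness.

Put $\zeta_j=1-\sum_{i<j}\eps_i$. As soon as $\zeta$ has reached $0$ or has jumped $m$ times, we reset all later $\eps_j$ to $0$. This decision depends only on earlier indices, so the $\xi_j+\eps_jp_j$ remain independent standard normals. They are also independent of the part of $W$ orthogonal to the $\xi_j$. Hence $W'=W+\sum_j\eps_j\int_0^\cdot v_j$ is a cylindrical Wiener process in its own filtration.

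Write $Y-X=y+e$, where $y(w)=e^{wA}h+W'_A(w)-W_A(w)$. Then $y(jr)=\zeta_je^{jrA}h$, and $|y|_H\le Cm|h|_V+CRr^{1/2}|\eps_j|$ on the $j$th interval. The mild equations show that $e^*=\sup_{[0,s]}|e|_V$ satisfies
\[
e^*\le CmR^\theta r^{1+\theta/2}+Cnr\,(m|h|_V+e^*)^\theta.
\]
Since $\sigma=1+\frac\theta2$, the first term equals $CmR^{\theta-1}|h|_V$. Since $\sigma(1-\theta)<1$, we have $r|h|_V^{\theta-1}\to0$ as $|h|_V\to0$. So $e^*\le CmR^{\theta-1}|h|_V$ once $|h|_V$ is small in terms of $m,R,n$. From $\zeta_n\ge0$ and $\E\zeta_n=1$ we get
\[
\E|Y_s-X_s|_V^{1/2}\le C\big(\PP(\zeta_n>0)^{1/2}+(mR^{\theta-1})^{1/2}\big)|h|_V^{1/2}.
\]
Here $\PP(\zeta_n>0)$ is at most the probability that a simple random walk from $1$ avoids $0$ for $m$ steps, plus $\PP(\mathrm{Bin}(n,2q)<m)$. Choosing $m$, then $R$, then $n$ large, we obtain \eqref{contr}.

\textbf{Step 2.} Let $\phi$ be Lipschitz with $\|\phi\|_\infty\le1$. The function
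\[
N(t)=\sup_{x,h}|h|_V^{-1/2}|P_t\phi(x+h)-P_t\phi(x)|
\]
is bounded on $[0,1]$. If $|h|_V\le ct^\sigma$ with $c$ small, then $s\le t/2$ and we apply \eqref{contr} to $P_{t-s}\phi$. Otherwise we use $\|\phi\|_\infty\le1$. This gives $N(t)\le Ct^{-\sigma/2}+\frac14\sup_{[t/2,t]}N$. As $\sigma<2$, it follows that $N(t)\le Ct^{-\sigma/2}$. Bounded Lipschitz functions determine the total variation distance, so \eqref{eq:tv} holds with $\delta=\frac12$.
\end{proof}

\subsection{The derivative of the flow for short times}
Composing $F$ with finite-rank orthogonal projections and mollifying, we find smooth maps $F_n\to F$ pointwise, with bounded derivatives and with no larger H\"older norm or Lipschitz constant. By Gronwall's lemma and dominated convergence, the corresponding solutions converge to $X^x$. In proving Theorem \ref{flow} we may therefore assume $F\in C_b^2(H;E)$.

The equation is then solved path by path, $x\mapsto X_t^x$ is $C^1$, and its derivative satisfies
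\[
J_t^xh=e^{tA}h+\int_0^te^{(t-s)A}DB(X_s^x)J_s^xh\,ds.
\]
In particular $J_t^x(V)\subseteq V$. Let $\widehat X,\widehat J$ be built from $W_{u+\cdot}-W_u$, which is independent of $\mathcal F_u$. With $z=X_u^x$ we have $X^x_{u+r}=\widehat X^z_r$ and $J^x_{u+r}=\widehat J^z_rJ_u^x$. Hence
\begin{equation}\label{cond}
\E_u\big[DB(X_s^x)J_s^xh\big]=DP_{s-u}B(X_u^x)J_u^xh,\qquad u\le s.
\end{equation}
Define
\[
a(t)=\sup_{s\le t,\ x\in H,\ |h|_V\le1}\|J_s^xh-e^{sA}h\|_4,\qquad\Lambda(t)=\sup_{x\in H}\|DP_tB(x)\|_{\cL(V)}.
\]
Gronwall's lemma and the flow property give, for $t\le1$,
\begin{equation}\label{crude}
\begin{gathered}
a(t)\le CLte^{CLt},\qquad\Lambda(t)\le CL(M+a(t)),\\
a(t)\le a(t/2)\big(2M+a(t/2)\big).
\end{gathered}
\end{equation}

Let $0<\rho<r\le1$ and $|h|_V\le1$. The vector $DP_rB(x)h=\E[DP_{r-\rho}B(X_\rho^x)J_\rho^xh]$ differs from $P_\rho[DP_{r-\rho}B(\cdot)e^{\rho A}h](x)$ by at most $\Lambda(r-\rho)a(\rho)$. So Proposition \ref{tv} yields, for $x-y\in V$,
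\begin{equation}\label{key}
\|DP_rB(x)-DP_rB(y)\|_{\cL(V)}\le C\Lambda(r-\rho)\Big(a(\rho)+\big(\rho+\rho^{-\sigma}|x-y|_V\big)^\delta\Big).
\end{equation}
This lets us compare derivatives of $P_rB$ with difference quotients.

\begin{lemma}\label{short}
There is $c_1\in(0,1)$ such that, for $0<t\le c_1\ell^{-2}$,
\[
a(t)\le\min\{1,C\ell t^{1/2}\},\qquad\Lambda(t)\le Cg(t).
\]
\end{lemma}
\begin{proof}
Let $\eps\in(0,1)$, and suppose that $t\le\eps$ and $a(t/2)\le\eps$. Then $a(t)\le2M+1$. Take $r\le t$, $|h|_V=1$ and $\eta=\eps r^\sigma$. The mean of $DP_rB(\cdot)h$ over the segment $[x,x+\eta h]$ has norm
\[
\eta^{-1}|P_rB(x+\eta h)-P_rB(x)|_V\le C\eta^{-1}\E|X_r^{x+\eta h}-X_r^x|_V^\theta\le C\eta^{\theta-1}.
\]
By \eqref{key} with $\rho=r/2$,
\[
\Lambda(r)\le C\eps^{\theta-1}r^{-\sigma(1-\theta)}+C\eps^\delta\Lambda(r/2).
\]
Fix $\eps$ so that $C\eps^\delta\le\frac12$. Multiply by $r^{\sigma(1-\theta)}$ and take the supremum over $r\le t$, which is finite. As $2^{\sigma(1-\theta)}\le\sqrt2$, the last term is absorbed. Together with \eqref{crude}, this gives $\Lambda\le Cg$ on $(0,t]$.

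Now \eqref{cond} and Lemma \ref{sew} give $a(t)\le C_2\ell t^{1/2}$. Put $c_1=\min\{\eps,\eps^2C_2^{-2}\}$. For $t\le c_1\ell^{-2}$ we have shown that $a(t/2)\le\eps$ implies both $a(t)\le\eps$ and the assertion. Since $a(2^{-n}t)\le\eps$ for large $n$ by \eqref{crude}, induction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{flow}}\label{ss:flow}
Lemma \ref{short} and the flow property give $\|J_t^xh\|_2\le Ce^{C\ell^2t}|h|_V$. If $\sigma(1-\theta)<\frac12$, then $\ell\le C$ and the theorem follows.

From now on $\sigma(1-\theta)=\frac12$, and we have to replace $\ell^2$ by $\ell$. Put $\tau=c_2\ell^{-2}$, where $c_2\le c_1$ is fixed at the end of Step 1. Until then, constants do not depend on $c_2$. Let $|h|_V=1$.

\textbf{Step 1: second differences.} Put $\beta=\delta/(\sigma+1)$. For $r\le\tau$,
\begin{equation}\label{hol}
\|DP_rB(x)-DP_rB(y)\|_{\cL(V)}\le Cg(r)\big(r^{-\sigma}|x-y|_V\big)^\beta.
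\end{equation}
This follows from Lemma \ref{short} if $q=r^{-\sigma}|x-y|_V\ge1$. Otherwise we use \eqref{key} with $\rho=\frac r2q^{1/(\sigma+1)}$, noting that $a(\rho)\le C(\rho/\tau)^{1/2}\le C(\rho/r)^\delta$.

For $\eta>0$ put $X=X^x$, $X^\pm=X^{x\pm\eta h}$, $r_\eta=\eta^{1/\sigma}$ and
\[
\Delta_t=X_t^++X_t^--2X_t,\qquad f_s=B(X_s^+)+B(X_s^-)-2B(X_s).
\]
Then $\Delta_t=\int_0^te^{(t-s)A}f_s\,ds$. Let $\Delta^*=\sup_{t\le\tau}\|\Delta_t\|_2$. We estimate $\E_uf_s$ for $u<s\le\tau$, writing $r=s-u$. As $\|X_s^\pm-X_s\|_4\le C\eta$,
\begin{equation}\label{near}
\|\E_uf_s\|_2\le C\min\{L\eta,\eta^\theta\}=C\eta\,g(r_\eta).
\end{equation}
Next, with $k=X_u^+-X_u$ we have
\[
\E_uf_s=P_rB(X_u+k)+P_rB(X_u-k+\Delta_u)-2P_rB(X_u).
\]
Using \eqref{hol} and $2(1+\beta)\le4$, we get
\begin{equation}\label{far}
\|\E_uf_s\|_2\le Cg(r)\big(\Delta^*+\eta\,(r_\eta/r)^{\sigma\beta}\big).
\end{equation}
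We apply Lemma \ref{sew}, with \eqref{near} for $r<r_\eta$ and \eqref{far} for $r\ge r_\eta$. For $b\in\{0,\sigma\beta/2\}$ we have $g(r)r^{1/2}\le(L^2r)^b$, and therefore
\[
\Delta^*\le C\tau^{1/2}\ell\,\Delta^*+C\tau^{1/2}\eta\,(L^2r_\eta)^b.
\]
Fix $c_2$ so that $C\tau^{1/2}\ell\le\frac12$. Then, for all $x$ and $\eta$,
\begin{equation}\label{zyg}
\|\Delta_\tau\|_2\le C\tau^{1/2}\eta\min\{1,L^{2\sigma}\eta\}^{\beta/2}.
\end{equation}

\textbf{Step 2: orthogonality of scales.} The map
\[
\Phi(\eta)=\int_0^\tau e^{(\tau-s)A}B(X_s^{x+\eta h})\,ds
\]
is $C^1$ with values in the Hilbert space $L^2(\Omega;V)$, and $\Phi'(\eta)=(J_\tau^{x+\eta h}-e^{\tau A})h$. Let $m_I$ be the mean of $\Phi'$ over an interval $I$. The means over the two halves of $I$ are $m_I\pm d_I$, and \eqref{zyg} gives
\[
\|d_I\|_2^2\le C\tau\min\{1,L^{2\sigma}|I|\}^\beta.
\]
Let $N=\lceil\ell^{1/2}\rceil$ and $I_0=[0,2^{-N}]$. Since $B$ is bounded, $\|m_{[0,1]}\|_2\le C\tau$, and so $\|m_{I_0}\|_2\le CN\tau^{1/2}$. We bisect $I_0$ repeatedly and use the parallelogram law at each stage. In the limit,
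\[
\frac1{|I_0|}\int_{I_0}\|\Phi'(\eta)\|_2^2\,d\eta\le C\tau N^2+C\tau\sum_{n\ge N}\min\{1,L^{2\sigma}2^{-n}\}^\beta\le C\tau\ell,
\]
because $\ell=2+2\log L$. Hence there is $y$ with $|y-x|_V\le2^{-N}$ and $\|(J_\tau^y-e^{\tau A})h\|_2^2\le C/\ell$.

\textbf{Step 3: from $y$ to $x$.} Let $\rho=\tau\ell^{-1/\delta}$, so that $a(\rho)\le C/\ell$. The function
\[
\Psi(z)=\|(J_{\tau-\rho}^z-e^{(\tau-\rho)A})e^{\rho A}h\|_2^2
\]
is bounded by $M^2$. By the flow property at time $\rho$, for every $z$ the numbers $\|(J_\tau^z-e^{\tau A})h\|_2$ and $(P_\rho\Psi(z))^{1/2}$ differ by at most $(M+1)a(\rho)$. By Proposition \ref{tv},
\[
|P_\rho\Psi(x)-P_\rho\Psi(y)|\le C(\rho+\rho^{-\sigma}2^{-N})^\delta\le C/\ell,
\]
since $2^{-N}$ decays faster than any power of $\ell$. This proves, for every $x$, the first of the bounds
\begin{equation}\label{step}
\|(J_\tau^x-e^{\tau A})h\|_2^2\le C/\ell,\qquad|\E(J_\tau^x-e^{\tau A})h|_V\le C/\ell.
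\end{equation}
The left-hand side of the second is at most $M\int_0^\tau\Lambda\le C\tau^{1/2}$, by \eqref{cond} with $u=0$.

\textbf{Step 4: iteration.} Put $h_n=J^x_{n\tau}h$ and $\xi_n=h_{n+1}-e^{\tau A}h_n$. By \eqref{step},
\[
\E_{n\tau}|\xi_n|_V^2\le C\ell^{-1}|h_n|_V^2,\qquad|\E_{n\tau}\xi_n|_V\le C\ell^{-1}|h_n|_V.
\]
In $h_n=e^{n\tau A}h+\sum_{j<n}e^{(n-1-j)\tau A}\xi_j$ we split $\xi_j$ into $\E_{j\tau}\xi_j$ and a martingale difference. For $n\le\ell$ we have $n\tau\le1$, and we find
\[
\|h_n\|_2^2\le C+C(n\ell^{-2}+\ell^{-1})\sum_{j<n}\|h_j\|_2^2.
\]
The discrete Gronwall lemma gives $\|h_n\|_2\le C$ for $n\le\ell$. With Lemma \ref{short}, $\|J_t^xh\|_2\le C$ for $t\le\ell\tau=c_2/\ell$. The flow property now yields $\|J_t^xh\|_2\le Ce^{C\ell t}$ for all $t$. Integrating along a segment, we obtain the theorem.\qed

\subsection{Proof of Theorem \ref{main}}
Put $K=1+\|F\|_{C_b^\theta}$ and let $\eps\in(0,1)$. On a maximal $\eps$-separated subset of $H$, the map $F$ is Lipschitz with constant $L=K\eps^{\theta-1}$. By Kirszbraun's theorem, a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant. The extension $F_\eps$ satisfies $\|F_\eps-F\|_\infty\le2K\eps^\theta$, and hence $\|F_\eps\|_{C_b^\theta}\le8K$.

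Let $\xi$ be an $\mathcal F_0$-measurable initial datum, and let $X^\eps$ be the solution with drift $\tG F_\eps$. Let $Y$ be any progressively measurable process with
\[
Y_t=e^{tA}\xi+\int_0^te^{(t-s)A}\tG\big(F_\eps(Y_s)+e_s\big)ds+W_A(t),\qquad|e_s|_E\le4K\eps^\theta.
\]
We claim that
\begin{equation}\label{stab}
\|Y_t-X_t^\eps\|_2\le C_Te^{C\ell t}\eps^\theta,\qquad t\le T.
\end{equation}
Take $n\ge LT$ and $t_i=it/n$. Let $Y^i$ equal $Y$ up to time $t_i$, and solve the equation with drift $\tG F_\eps$ afterwards. Gronwall's lemma gives $|Y^{i+1}_{t_{i+1}}-Y^i_{t_{i+1}}|_V\le C_T\eps^\theta/n$. Theorem \ref{flow}, applied conditionally on $\mathcal F_{t_{i+1}}$, gives $\|Y_t^{i+1}-Y_t^i\|_2\le C_Te^{C\ell t}\eps^\theta/n$. Summing over $i$ proves \eqref{stab}.

Since $\ell\le2+2\log(K/\eps)$, there is $t_0>0$, independent of $\eps$ and $\xi$, such that the right-hand side of \eqref{stab} is at most $C\eps^{\theta/2}$ for $t\le t_0$. Every solution of \eqref{eq} is an admissible $Y$, so on $[0,t_0]$ it is the limit of $X^\eps$. This is uniqueness. For $\eps'<\eps$ the process $X^{\eps'}$ is admissible too, so $(X^\eps)$ is Cauchy. As $F_\eps\to F$ uniformly, the limit is a solution adapted to $\xi$ and $W$. We restart at $t_0,2t_0,\dots$ to reach $T$.

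If $\sigma(1-\theta)<\frac12$, then $\ell\le C$. So $X^\eps$ converges on all of $[0,T]$, and the estimate of Theorem \ref{flow} passes to the limit.\qed

\begin{proof}[Proof of Corollary \ref{corAB}]
We may assume $\tG\ne0$. Both norms in \eqref{ABcond} are nonincreasing, so $\|\Gamma_t\|^{1-\theta}\|\Gamma_t\tG\|\le C/t$. From $|e^{tA}h|_H\le Ct^{1/2}|\Gamma_th|_H$ we see that both are at least $ct^{-1/2}$ for small $t$. Hence Hypotheses \ref{H1}(iv) and \ref{H2}(a) hold with $\sigma=\frac1{2-2\theta}$ and $\kappa=\frac{1+\theta}2$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp} in case (I)}
We build a sequence of blocks in which block $k$ drives block $k-1$, so that a separation of two solutions comes down from $k=\infty$. One more block serves as a clock and makes the drift autonomous.

Fix $\sigma'<\sigma$ with $\sigma'(1-\theta)>\frac12$. Choose integers $m\ge2\sigma-1$ and $q\ge2$ with $q(\sigma'(1-\theta)-\frac12)\ge1$. For $k\ge1$ put
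\[
T_k=4^{-k},\quad r_k=T_k^q,\quad\eps_k=r_k^{\sigma'},\quad\nu_k=r_k^{\sigma-1/2},\quad c_k=\nu_k^{1/m}/r_k.
\]
Then $T_k^{-1}\le c_k\le r_k^{-1}$.

\textbf{Step 1: the linear part.} Let $\mathsf D=\operatorname{diag}(0,1,\dots,m)$ and $\mathbf e=(1,\dots,1)$. For $k\ge1$ put $H_k=\R^{m+1}$, $U_k=\R\times\R^{m+1}$ and
\[
A_k=-c_k\mathsf D-T_k^{-1}I,\qquad G_k(u,u')=u\mathbf e+\nu_ku'.
\]
Let $H_0=U_0=\ell^2(\mathbb C)$, viewed as a real space, with $A_0=\operatorname{diag}(\mathrm i2^l-l^2)_{l\ge1}$ and $G_0=I$. Let $H,U,A,G$ be the direct sums over $k\ge0$, and let $\tG=G$. Hypotheses \ref{H1}(i) and (ii) hold, because all blocks generate contraction semigroups and $\sum T_k+\sum l^{-2}<\infty$.

We estimate the costs block by block. The control $-e^{sA_0}h/t$ shows that the cost in $H_0$ is at most $t^{-1/2}|h|$. Likewise, using $u'$ only, the cost in $H_k$ is at most $\nu_k^{-1}t^{-1/2}|h|$.

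For $y'=-\mathsf Dy+u\mathbf e$, the cost of $h$ in any time $s>0$ is at most $Cs^{-1/2}\max\{1,s^{-m}\}|h|$, and that of $\mathbf e$ is at most $Cs^{-1/2}$. For $s\le2$ this follows from Lemma \ref{kal}. For $s\ge2$, a constant control on $[0,s-1]$ annihilates the first coordinate and leaves a state of norm at most $C|h|/s$, which we remove in the remaining time.

We rescale time by $c_k$ and multiply controls by $e^{-\cdot/T_k}$. In $H_k$ this bounds the cost of $h$ by $Ct^{-1/2}\max\{1,(c_kt)^{-m}\}|h|$, and that of $\mathbf e$ by $Ct^{-1/2}$. Now $\nu_k^{-1}\le t^{1/2-\sigma}$ for $t\le r_k$, while $(c_kt)^{-m}\le t^{1/2-\sigma}$ for $t\ge r_k$. Hence $\|\Gamma_t\|\le Ct^{-\sigma}$ and $\|\Gamma_tG\|\le Ct^{-1/2}$ on $(0,1]$.

With $\xi=((-1)^i\binom mi)_{i=0}^m$ we have
\[
\varphi_k(t):=\langle\xi,e^{tA_k}\mathbf e\rangle=e^{-t/T_k}(1-e^{-c_kt})^m.
\]
Thus $0\le\varphi_k\le1$, $\varphi_k\le\nu_k$ on $[0,r_k]$, and $\varphi_k\ge c$ on $[T_k/4,T_k]$.

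\textbf{Step 2: the drift.} Split $[T_k/2,T_k]$ into $n_k=T_k/(2r_k)$ intervals $I_{k,j}$ of length $r_k$, with right endpoints $t_{k,j}$. Let $\chi_{k,j}$ be the tent of height $1$ supported on $I_{k,j}$, and let $\psi(v)=(1-|v|)_+$. Given $\omega_{k,j,i}\in\{0,1\}$, define for $y\in H_k$
\begin{gather*}
p_{k,j}(t,y)=\eps_k^{-1}\langle\xi,e^{(t_{k,j}-t)A_k}y\rangle,\\
b_k(t,y)=\sum_{j=1}^{n_k}\sum_{i\in\mathbb Z}\omega_{k,j,i}\,\chi_{k,j}(t)\,\psi(p_{k,j}(t,y)-i).
\end{gather*}
Then $0\le b_k\le1$. Its Lipschitz constant is at most $C/\eps_k$ in $y$, and at most $C(1+|y|)/(r_k\eps_k)$ in $t$.

Let $z_0=(1/l)_{l\ge1}$, $z(t)=e^{tA_0}z_0$ and $\chi(v)=\min\{1,(2-v)_+\}$. For $k\ge2$ put
\[
\widehat b_k(z,y)=\sup_{0\le t\le T_{k-1}}b_k(t,y)\,\chi(k^2|z-z(t)|),\qquad z\in H_0.
\]
This function is $C/\eps_k$-Lipschitz with values in $[0,1]$. For $x=(x_k)_{k\ge0}$, let $F(x)\in U$ have component $(\eps_k^\theta\widehat b_k(x_0,x_k),0)$ in $U_{k-1}$ for $k\ge2$, and component $0$ in $U_0$. Then
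\[
|F(x)-F(x')|^2\le\sum_k\eps_k^{2\theta}\min\{1,C|x-x'|/\eps_k\}^2\le C|x-x'|^{2\theta}.
\]
So $F\in C_b^\theta(H;U)$ for every $\omega$. Let $F^n$ be the Lipschitz map obtained by keeping only $k\le n$.

Let $X^n$ and $Y^n$ solve \eqref{eq} with drift $GF^n$ and the same $W$. They start from $x=(z_0,0,0,\dots)$ and $x+h_n$, where $h_n=(9\eps_n,0,\dots,0)\in H_n$. We denote their blocks by $X_k,Y_k$, and put $d_k=\langle\xi,Y_k-X_k\rangle$. Until Step 5 the $\omega_{k,j,i}$ are independent fair bits, independent of $W$, and constants do not depend on $k$ or $n$.

\textbf{Step 3: the clock.} Let $t,t'\le T_{k-1}$ with $|t-t'|\ge r_k\eps_k^3$. Choose $l$ with $2^l|t-t'|\in[1,2)$, so that $1\le l\le Ck$. The $l$th coordinates of $z(t)$ and $z(t')$ have modulus at least $c/k$, and their arguments differ by an angle in $[1,2)$. Hence $|z(t)-z(t')|\ge3k^{-2}$ for large $k$.

It follows that $|\widehat b_k(z,y)-b_k(t,y)|\le C(1+|y|)\eps_k^2$ whenever $|z-z(t)|\le k^{-2}$. The Gaussian variable $X_0(t)-z(t)$ has second moment at most $C\sum_l\min\{t,l^{-2}\}\le Ct^{1/2}$. So its norm exceeds $k^{-2}$ with probability at most $C\eps_k^2$. As $\E|X_k(t)|\le C$, for large $k$
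\begin{equation}\label{clock}
\E\big|\widehat b_k(X_0(t),X_k(t))-b_k(t,X_k(t))\big|\le C\eps_k^2,\qquad t\le T_{k-1}.
\end{equation}
The same holds for $Y$.

\textbf{Step 4: the separation propagates.} Let $\mathcal S_k$ be the event that $|d_k(t_{k,j})|\ge3\eps_k$ for at least $n_k/2$ indices $j$. Since $d_n(t)=9\eps_ne^{-t/T_n}$, the event $\mathcal S_n$ is certain.

Let $\mathcal N_k$ be the event that, for every $j$, both $p_{k,j}(t,X_k(t))$ and $p_{k,j}(t,Y_k(t))$ oscillate by at most $\frac14$ on $I_{k,j}$. We apply It\^o's formula and use $\varphi_k\le\nu_k$ on $[0,r_k]$. On $I_{k,j}$ these processes have a drift part of size at most $r_k^{\sigma-\sigma'}$, and a martingale part with quadratic variation at most $Cr_k^{2(\sigma-\sigma')}$. For large $k$,
\[
\PP(\mathcal N_k^c)\le Cn_k\exp(-cr_k^{-2(\sigma-\sigma')})\le CT_k.
\]

Fix a large $k\le n$ and $t\in[T_{k-1}/2,T_{k-1}]$. By \eqref{clock},
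\[
d_{k-1}(t)=\sum_{j,i}\omega_{k,j,i}\,\alpha_{j,i}+R,\qquad\E|R|\le C\eps_k^2,
\]
where
\[
\alpha_{j,i}=\eps_k^\theta\int_{I_{k,j}}\varphi_{k-1}(t-s)\chi_{k,j}(s)\big[\psi(p_{k,j}(s,Y_k(s))-i)-\psi(p_{k,j}(s,X_k(s))-i)\big]ds.
\]
Only finitely many $\alpha_{j,i}$ are nonzero. These coefficients and the events $\mathcal S_k,\mathcal N_k$ are determined by $W$ and the bits of level greater than $k$.

On $\mathcal S_k\cap\mathcal N_k$, take $j$ with $|d_k(t_{k,j})|\ge3\eps_k$, and let $i$ be an integer nearest to $p_{k,j}(t_{k,j},Y_k(t_{k,j}))$. Throughout $I_{k,j}$ the first term in the bracket is at least $\frac14$ and the second vanishes. Moreover $t-s\in[T_{k-1}/4,T_{k-1}]$. So at least $n_k/2$ coefficients exceed $c\eps_k^\theta r_k$.

By Erd\H os's form of the Littlewood--Offord lemma \cite{Er}, a sum of independent fair bits with $N$ coefficients of size at least $\alpha$ lies in a given half-open interval of length $\alpha$ with probability at most $N^{-1/2}$. Conditioning on $W$ and the higher bits, we find
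\begin{align*}
\PP\big(\mathcal S_k\cap\mathcal N_k\cap\{|d_{k-1}(t)|<3\eps_{k-1}\}\big)
&\le Cn_k^{-1/2}\big(1+\eps_k^{1-\theta}/r_k\big)+C\eps_k\\
&\le CT_k^{-1/2}\big(r_k^{1/2}+r_k^{\sigma'(1-\theta)-1/2}\big)\le CT_k^{1/2}.
\end{align*}
We use this at the times $t_{k-1,j}$ and apply Markov's inequality to the number of bad indices. This gives $\PP(\mathcal S_k\setminus\mathcal S_{k-1})\le C2^{-k}$. Hence there is $k_0$ with $\PP(\mathcal S_{k_0})\ge\frac12$ for all $n\ge k_0$.

\textbf{Step 5: the limit.} By Fatou's lemma there is a deterministic $\omega$ for which, along a subsequence,
\begin{equation}\label{sep}
\PP\Big(\sup_{t\le1}|X_t^n-Y_t^n|\ge3\eps_{k_0}/|\xi|\Big)\ge\tfrac14.
\end{equation}
Fix this $\omega$. Let $\widetilde X^n,\widetilde Y^n$ be obtained from $X^n,Y^n$ by subtracting $e^{\cdot A}x+W_A$. Apart from the term $e^{tA}h_n\to0$, their $k$th blocks are bounded by $C\eps_k^\theta$ and are Lipschitz in time, uniformly in $n$. So they take values in a fixed compact subset of $C([0,1];H)$.

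We identify $W$ with its coordinates and view $W_A$ in $L^2(0,1;H)$. By the theorems of Prokhorov and Skorokhod, we may assume that copies of $(\widetilde X^n,\widetilde Y^n,W,W_A)$ converge almost surely along a further subsequence. The law of $(W,W_A)$ is unchanged in the limit, and future increments of $W$ remain independent of the joint past. Since $F^n\to F$ uniformly, the mild equations pass to the limit. We obtain two solutions starting from $x$ with the same noise. The event in \eqref{sep} is closed, so they differ with probability at least $\frac14$.\qed

\subsection{Proof of Theorem \ref{sharp} in case (II)}
Here the drift cancels the noise in one direction. Decreasing $\kappa$, we assume $\kappa<\frac32$. Put $\lambda_n=2^n$ and $\beta_n=\lambda_n^{1/2-\kappa}$ for $n\ge1$, and let
\[
H=\R\times\ell^2,\quad U=\ell^2,\quad A(z,y)=(0,(-\lambda_ny_n)_n),\quad Gu=(\langle\beta,u\rangle,u),\quad\tG=I.
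\]
Hypotheses \ref{H1}(i) and (ii) clearly hold.

Let $h=(z,y)$ and $t\le1$. The control $u_n(s)=-\frac2te^{-\lambda_ns}y_n$ on $[0,t/2]$ has norm at most $Ct^{-1/2}|h|$. It leads to a state $(z',0)$ with $|z'|\le C|h|$. Choose $n$ with $\lambda_n^{-1}\le t/2<2\lambda_n^{-1}$, and $\varphi\in C_c^\infty(0,1)$ with integral $1$. In the remaining time we impose $y_n(t/2+s)=-z'\beta_n^{-1}\varphi(\lambda_ns)$ through $u_n=y_n'+\lambda_ny_n$. Then $\beta_n\int u_n=-z'$ and $\|u_n\|_{L^2}=C\lambda_n^\kappa|z'|$. Hence $\|\Gamma_t\|\le Ct^{-\kappa}\le Ct^{-\sigma}$.

Since $\kappa>1+\frac\theta2$, there is $q\in(0,\frac12)$ with $\sum_n\beta_n\lambda_n^{1-q(1-\theta)}<\infty$. Let $\pi_n$ be the projection of $\R$ onto $[-\lambda_n^{-q},\lambda_n^{-q}]$, so that $\|\pi_n\|_{C_b^\theta}\le C\lambda_n^{-q(1-\theta)}$. With $f(v)=\min\{|v|,1\}^\theta$, the map
\[
B(z,y)=\Big(f(z-\langle\beta,y\rangle)-\sum_n\beta_n\lambda_n\pi_n(y_n),\ 0\Big)
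\]
belongs to $C_b^\theta(H;H)$.

Take $x=0$. Then $\lambda_n^{1/2}y_n(\cdot/\lambda_n)$ is a standard Ornstein--Uhlenbeck process, whose suprema over unit intervals have uniformly bounded moments. So for every $p$,
\[
\PP\Big(\sup_{t\le1}|y_n(t)|>\lambda_n^{-q}\Big)\le C_p\lambda_n^{1-p(1/2-q)}.
\]
By the Borel--Cantelli lemma, $R=\sum_n\beta_n\lambda_n(y_n-\pi_n(y_n))$ is almost surely a finite sum on $[0,1]$. It is therefore continuous and adapted, and it vanishes on a random neighbourhood of $0$. In terms of $\zeta=z-\langle\beta,y\rangle$, the equation for $z$ is equivalent to
\[
\zeta'=f(\zeta)+R,\qquad\zeta(0)=0.
\]
Replacing $f$ by its Lipschitz inf- and sup-convolutions and taking monotone limits, we obtain the minimal and the maximal solution, both adapted. Near $t=0$ they equal $0$ and $((1-\theta)t)^{1/(1-\theta)}$ respectively. They give two solutions of \eqref{eq} with the same noise and different laws.\qed

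\section{Applications to specific models}\label{sec:appl}

\subsection{Damped wave and beam equations}
Let $\mathcal A$ be a positive self-adjoint operator on $U$ with an orthonormal eigenbasis and eigenvalues $\mu_n\ge\mu_1>0$. For $\rho>0$ and $\alpha\in(0,1)$ consider
\begin{equation}\label{damp}
y''+\rho\mathcal A^\alpha y'+\mathcal Ay=F(\mathcal A^{1/2}y,y')+\mathcal A^{-\gamma}\dot W.
\end{equation}
This is \eqref{eq} for $X=(\mathcal A^{1/2}y,y')$ in $V=H=U\times U$, with $\tG v=(0,v)$. The range of $\alpha$ includes the non-analytic case $\alpha<\frac12$.

\begin{cor}
Put $\alpha_*=\min\{\alpha,1-\alpha\}$. Let $0\le\gamma<\alpha_*$ and $\sum_n\mu_n^{-2\gamma-\alpha}<\infty$. Suppose that $\theta\ge\frac23$, $\theta>\frac{2\gamma}{\alpha_*}-1$ and, if $\alpha>\frac12$, that $\theta\ge1-\frac{1-\alpha}{2\gamma+\alpha}$. Then strong existence and pathwise uniqueness hold for \eqref{damp}, for every $F\in C_b^\theta(H;U)$.
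\end{cor}
\begin{proof}
Fix an eigenvalue $\mu$. Let $w$ solve $w''+\rho\mu^\alpha w'+\mu w=0$ with $w(0)=0$ and $w'(0)=1$. Then $\int_0^\infty(\mu w^2+w'^2)=\rho^{-1}\mu^{-\alpha}$, which gives Hypotheses \ref{H1}(ii). The explicit formula for $w$ shows that, uniformly in $\mu$,
\[
|w'(s)|+(s^{-1}+\mu^{1/2}+\mu^\alpha)|w(s)|\le Ce^{-c\mu^{\alpha_*}s}.
\]
The free solutions with data $(0,1)$ and $(1,0)$ are $y_0=w$ and $y_0=\mu^{-1/2}(w'+\rho\mu^\alpha w)$. Let $\chi$ equal $1$ on $[0,t/2]$ and vanish near $t$, with $|\chi^{(i)}|\le Ct^{-i}$. The trajectory $\chi y_0$ is produced by the control $\mu^\gamma(2\chi'y_0'+\chi''y_0+\rho\mu^\alpha\chi'y_0)$. Estimating its norm, we obtain
\[
\kappa=\tfrac12+\tfrac\gamma{\alpha_*},\qquad\sigma=\max\Big\{\tfrac32,\ \tfrac12+\tfrac{\gamma+(\alpha-1/2)_+}{\alpha_*}\Big\}.
\]
The conditions on $\theta$ are \eqref{range}.
\end{proof}

For comparison, \cite[Theorem 5.8]{AB} needs $\alpha\ge\frac12$, $\gamma<\alpha_*/2$, and either trace-class noise or a summability condition on $F$. With $\alpha=\frac12$ and a suitable $\gamma<\frac5{12}$, the corollary covers every $\theta\ge\frac23$ for the wave equation in dimension at most $2$ and the beam equation in dimension at most $5$.

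\subsection{Equations of heat type}
\begin{cor}
Let Hypotheses \ref{H1}{\rm(i)} and {\rm(ii)} hold with $V=H$. Suppose that $G$ is injective, $e^{tA}(H)\subseteq G(U)$, and $\|G^{-1}e^{tA}\|\le Ct^{-\gamma/2}$ on $(0,1]$ for some $\gamma\ge0$. If $\theta\in(0,1)$ and $\theta\ge\frac\gamma{1+\gamma}$, then strong existence and pathwise uniqueness hold for every $B\in C_b^\theta(H;H)$.
\end{cor}
\begin{proof}
The control $-\frac2tG^{-1}e^{sA}h\,\mathbf 1_{[t/2,t]}(s)$ has trajectory $\min\{1,2-2s/t\}e^{sA}h$. So Hypotheses \ref{H1}(iv) and \ref{H2}(c) hold with $\kappa=\sigma=\frac{1+\gamma}2$.
\end{proof}

Here $A$ need not be self-adjoint or commute with $G$. For self-adjoint $A$ and $G=(-A)^{-\gamma/2}$, the corollary adds the endpoint to the range of \cite{ABGS} when $0<\gamma\le1$, enlarges that range when $2\le\gamma<3$, and applies also when $\gamma\ge3$. For some $\gamma\in(1,2)$ the range of \cite{ABGS} is the larger one.

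\subsection{Systems with degenerate noise}
Let $\mathcal A$ generate a strongly continuous semigroup on a Hilbert space $\mathcal H$ and on a continuously embedded Hilbert space $\mathcal V$, with $\int_0^1\|e^{t\mathcal A}\|^2_{\cL_2(\mathcal V;\mathcal H)}dt<\infty$. Unitary groups are allowed if the embedding is Hilbert--Schmidt. Let $\mathsf A\in\R^{d\times d}$ and $\mathsf G\in\R^{d\times d'}$ satisfy
\begin{equation}\label{rank}
\operatorname{rank}[\mathsf G,\mathsf A\mathsf G,\dots,\mathsf A^m\mathsf G]=d.
\end{equation}

\begin{cor}
Let $W$ be cylindrical on $\mathcal V^{d'}$, and let $F\in C_b^\theta(\mathcal H^d;\mathcal V^{d'})$ with $\theta\in(0,1)$ and $\theta\ge\frac{2m}{2m+1}$. Then strong existence and pathwise uniqueness hold in $\mathcal H^d$ for
\[
dX=(\mathcal AX+\mathsf AX+\mathsf GF(X))\,dt+\mathsf G\,dW.
\]
\end{cor}
\begin{proof}
Take $V=\mathcal V^d$ and the controls $e^{s\mathcal A}\mathsf u_t(s)h$, with $\mathsf u_t$ from Lemma \ref{kal}. They give $\sigma=m+\frac12$ and $\kappa=\frac12$.
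\end{proof}

For $m=1$ this is the endpoint of the familiar kinetic condition $\theta>\frac23$ of \cite{CdR,WZ}.

\appendix
\section{Two auxiliary lemmas}\label{app}
Both lemmas are essentially known. The first is a form of stochastic sewing \cite{Le}. For the second see \cite{Se}.

\begin{lemma}\label{sew}
Let $p\in[2,\infty)$, and let $f:[0,t]\to L^p(\Omega;V)$ be continuous and adapted. If $\|\E_uf_s\|_p\le k(s-u)$ for $u<s$, with $k$ measurable, then
\[
\Big\|\int_0^tf_s\,ds\Big\|_p\le C_p\,t^{1/2}\int_0^tk(r)\,r^{-1/2}dr.
\]
\end{lemma}
\begin{proof}
Let $s_n$ be the largest multiple of $2^{-n}t$ not exceeding $s$, and put $S_n=\int_0^t\E_{s_n}f_s\,ds$. Then $\|S_0\|_p\le\int_0^tk$, and $S_n\to\int_0^tf_s\,ds$ by continuity. The difference $S_{n+1}-S_n$ is the sum of the terms $\int_v^w(\E_vf_s-\E_uf_s)\,ds$, where $[u,w]$ runs over the $2^n$ dyadic intervals and $v$ is the midpoint. These are martingale differences of norm at most $\int_0^{2^{-n}t}k$. Burkholder's inequality in Hilbert space gives
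\[
\|S_{n+1}-S_n\|_p\le C_p2^{n/2}\int_0^{2^{-n}t}k.
\]
It remains to note that $\sum_{n\ge0:\,2^{-n}t\ge r}2^{n/2}\le C(t/r)^{1/2}$.
\end{proof}

\begin{lemma}\label{kal}
Assume \eqref{rank}. For $t\in(0,2]$ there is a matrix function $\mathsf u_t$ such that $\mathsf u_t(\cdot)h$ steers $y'=\mathsf Ay+\mathsf Gu$ from $h$ to $0$ in time $t$, with $|\mathsf u_t(s)|\le Ct^{-m-1}$ and $|\mathsf u_t(s)\mathsf G|\le Ct^{-1}$.
\end{lemma}
\begin{proof}
Choose subspaces $R_i\subseteq\operatorname{Im}\mathsf A^i\mathsf G$ with $R_0\oplus\dots\oplus R_i=\sum_{j\le i}\operatorname{Im}\mathsf A^j\mathsf G$ for $i\le m$. Choose matrices $\mathsf K_i$, vanishing on $R_j$ for $j\ne i$, such that $\mathsf A^i\mathsf G\mathsf K_i$ is the identity on $R_i$. Then $\sum_i\mathsf A^i\mathsf G\mathsf K_i=I$. With $\varphi\in C_c^\infty(0,1)$ of integral $1$, put
\[
\mathsf u_t(s)=-\sum_{i=0}^m\frac{d^i}{ds^i}\Big(t^{-1}\varphi(s/t)\,\mathsf K_ie^{s\mathsf A}\Big).
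\]
Integration by parts gives $\int_0^te^{(t-s)\mathsf A}\mathsf G\mathsf u_t(s)\,ds=-e^{t\mathsf A}$. Both bounds follow from the Leibniz rule, because $\mathsf K_ie^{s\mathsf A}\mathsf G$ vanishes to order $i$ at $s=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Addona, D. A. Bignamini, \emph{Pathwise uniqueness for stochastic heat and damped equations with H\"older continuous drift}, arXiv preprint (2023).
\bibitem{AB2} D. Addona, D. A. Bignamini, \emph{Pathwise uniqueness in infinite dimension under weak structure conditions}, arXiv:2405.14819.
\bibitem{ABOS} D. Addona, D. A. Bignamini, C. Orrieri, L. Scarpa, \emph{Pathwise uniqueness by noise for singular stochastic PDEs}, arXiv:2512.17736.
\bibitem{AMP} D. Addona, F. Masiero, E. Priola, \emph{A BSDEs approach to pathwise uniqueness for stochastic evolution equations}, arXiv:2110.01994.
\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er, A. Shaposhnikov, \emph{Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift}, arXiv:2512.25003.
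\bibitem{CG} R. Catellier, M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).
\bibitem{CdR} P.-E. Chaudru de Raynal, \emph{Strong existence and uniqueness for degenerate SDE with H\"older drift}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).
\bibitem{DF} G. Da Prato, F. Flandoli, \emph{Pathwise uniqueness for a class of SDE in Hilbert spaces and applications}, J. Funct. Anal. 259 (2010).
\bibitem{DFPR} G. Da Prato, F. Flandoli, E. Priola, M. R\"ockner, \emph{Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift}, Ann. Probab. 41 (2013).
\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Er} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).
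\bibitem{HR} E. Hess-Childs, K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.
\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann. Probab. 48 (2020).
\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020).
\bibitem{Li} T. Lindvall, \emph{Lectures on the Coupling Method}, Wiley, 1992.
\bibitem{LTT} Y. Liu, T. Takahashi, M. Tucsnak, \emph{Single input controllability of a simplified fluid-structure interaction model}, ESAIM Control Optim. Calc. Var. 19 (2013).
\bibitem{LYL} S. Lu, X. Yang, Y. Li, \emph{A sharp H\"older threshold for uniqueness in stochastic evolution equations with singular drift}, arXiv:2612.49936.
\bibitem{Ma} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990).
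\bibitem{MP} F. Masiero, E. Priola, \emph{Well-posedness of semilinear stochastic wave equations with H\"older continuous coefficients}, J. Differential Equations 263 (2017).
\bibitem{Se} T. I. Seidman, \emph{How violent are fast controls?}, Math. Control Signals Systems 1 (1988).
\bibitem{Ve} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. 39 (1981).
\bibitem{WZ} F.-Y. Wang, X. Zhang, \emph{Degenerate SDEs in Hilbert spaces with rough drifts}, arXiv:1501.04150.
\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974).
\end{thebibliography}

\end{document}
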